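# Continuity on a non-meagre set without iterated forcing

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Abraham, Rubin and Shelah [ARSh85] found a model in which each function from $\mathbb R$ to $\mathbb R$ has a continuous restriction with uncountable domain. Answering a question of Fremlin, Shelah [Sh95, Theorem 1.4] showed that the domain can be made non-meagre, and that the same holds for ${}^\mu2$ when $\mu=\mu^{<\mu}$. We give a short direct proof of Shelah's theorem, with the same hypotheses and the same conclusion (see 1.5).

The proof in [Sh95] first makes a map between Cohen generics continuous on a non-meagre set, and shows that the resulting two-step forcing, together with suitable quotients of it, is again a Cohen forcing. This step is then iterated $\mu^{+2}$ times. Representations of the quotients as Cohen products have to be maintained throughout, both to analyse names and to preserve non-meagreness. Greenberg and Shelah [GrSh14] rework the iteration for $\mu=\aleph_0$ and a large continuum, keeping the first step and the Cohen quotients.

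Here the whole forcing is defined at once, by three clauses. There is no iteration, no quotient has to be identified, and no preservation argument is needed. The forcing adds sequences $\eta_\alpha\in{}^\mu2$ for $\alpha<\mu^{+2}$, and a graph on $\mu^{+2}$. For certain $\delta$, a digit $\eta_\delta(j)=1$ is a promise:

> if $\alpha<\delta$ is joined to $\delta$ and $\eta_\alpha$ extends $\nu_j$, then $r_{\alpha,j}$ belongs to the generic filter.

The sequences $\nu_j$ and the prospective conditions $r_{\alpha,j}$ are supplied beforehand by diamond. When they are the right ones for a function $f$, the promises give a modulus of continuity for $f$ on the set of $\eta_\alpha$ with $\alpha<\delta$ joined to $\delta$. One amalgamation of conditions shows that this set is non-meagre in the full extension.

Several ingredients come from [Sh95]: guessing at cofinality $\mu^+$, making names uniform by Fodor's lemma, choosing a generic subset of a ladder, and letting only sequences that end in $1$ impose demands, so that appending zeros is harmless. Recording the index of a condition whose copies must enter the generic filter is a device used, inside an iteration, by Rabus and Shelah [RaSh00, §3]. Conditions made of rows of a common height are familiar, for instance from [KoSh96]. No result of these papers is used below.

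**Notation.** Throughout, $\mu=\mu^{<\mu}$ is infinite, hence regular, and $\lambda=\mu^{+2}$. We write $\nu\trianglelefteq\eta$ if $\nu$ is an initial segment of $\eta$, and $\nu\triangleleft\eta$ if it is a proper one. The sets $[\nu]=\{\eta\in{}^\mu2:\nu\triangleleft\eta\}$, for $\nu\in{}^{\mu>}2$, form a base of ${}^\mu2$. A set is *$\mu$-meagre* if $\mu$ nowhere dense sets cover it. In forcing, $p\le q$ means that $q$ is stronger, and *$\mu$-closed* means that increasing sequences of length $<\mu$ have upper bounds.

## §1 Forcing Continuity in One Step

**1.1 Definition.** 1) A *pattern* $p$ consists of

- a *height* $h^p<\mu$,
- a set $u^p\in[\lambda]^{<\mu}$ of *vertices* and a set $E^p\subseteq u^p\times u^p$ of *edges*,
- a *row* $\eta^p_\alpha\in{}^{h^p}2$ for each $\alpha\in u^p$.

Put $p\le q$ if $h^p\le h^q$, $u^p\subseteq u^q$, $E^p\subseteq E^q$, and $\eta^p_\alpha\trianglelefteq\eta^q_\alpha$ for all $\alpha\in u^p$.

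2) For a set $Y$, the pattern $p\restriction Y$ is obtained by deleting the vertices outside $Y$, with their rows and edges. The height is unchanged.

3) To *pad* a row is to append zeros to it, and to pad a pattern is to pad all its rows to a new height. For $h^p\le j<\mu$ and $w\subseteq u^p$, let $p[j,w]$ be obtained by padding $p$ to height $j+1$ and then changing the last digit to $1$ in the rows at the vertices in $w$.

4) An *array* on a non-empty $X\subseteq\lambda$ is a family of patterns $\langle r_{\alpha,j}:\alpha\in X,\ j<\mu\rangle$ such that:

- $r_{\alpha,j}$ has height $j+1$ and has $\alpha$ as a vertex;
- its row at $\alpha$ is a sequence $\nu_j$ which ends in $1$ and does not depend on $\alpha$;
- the pattern $s_j=r_{\alpha,j}\restriction\alpha$ does not depend on $\alpha$;
- the truth value of $r_{\alpha,i}\le r_{\alpha,j}$ does not depend on $\alpha$.

**1.2 Definition.** 1) A *ladder system* consists of a set $W\subseteq\{\delta<\lambda:\operatorname{cf}(\delta)=\mu^+\}$ and, for each $\delta\in W$, an unbounded set $C_\delta\subseteq\delta$ of order type $\mu^+$ and an array $\langle r^\delta_{\alpha,j}\rangle$ on $C_\delta$. We write $\nu^\delta_j$ and $s^\delta_j$ for the objects associated with this array.

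2) The forcing $P$ of the ladder system is the set of patterns $p$, ordered as in 1.1, with the following properties. Every edge of $p$ has the form $(\alpha,\delta)$ with $\delta\in W$ and $\alpha\in C_\delta$. Moreover, whenever $\delta\in u^p\cap W$ and $\eta^p_\delta(j)=1$:

(a) $s^\delta_j\le p$;

(b) if $i<j$, $\eta^p_\delta(i)=1$ and $\nu^\delta_i\triangleleft\nu^\delta_j$, then $r^\delta_{\alpha,i}\le r^\delta_{\alpha,j}$ for some (equivalently, every) $\alpha\in C_\delta$;

(c) if $(\alpha,\delta)\in E^p$ and $\nu^\delta_j\trianglelefteq\eta^p_\alpha$, then $r^\delta_{\alpha,j}\le p$.

Clause (c) is the promise described in §0. Clauses (a) and (b) ensure that a new vertex can keep all the promises along any one branch.

The hypotheses of these clauses involve only the first $j+1$ digits of the rows, and their conclusions persist when the pattern grows. Thus, if a pattern $p'$ extends $p\in P$ and $j<h^p$, then $p'$ satisfies (a) and (b) at $j$ for the vertices of $p$, and (c) at $j$ for the edges of $p$. We say that these instances are *inherited from $p$*.

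Fix a ladder system with forcing $P$, and let $\chi$ be a sufficiently large regular cardinal. Call $M\prec(H(\chi),\in)$ *good* if $|M|=\mu$, ${}^{\mu>}M\subseteq M$, and $\mu$, $P$ and the ladder system belong to $M$. Any $\mu$ elements of $H(\chi)$ lie in a good model. A member of a good model which has cardinality $\le\mu$ is a subset of that model.

**1.3 Claim.** 1) *The union of an increasing sequence of fewer than $\mu$ conditions is a condition. In particular, $P$ is $\mu$-closed.*

2) *$P$ satisfies the $\mu^+$-c.c.*

3) *$P$ is closed under padding, under adding a vertex with a row of zeros, and under $p\mapsto p[j,\{\alpha\}]$ for $\alpha\in u^p\setminus W$.*

4) *If $p\in P$ and $M$ is good, then $p\restriction M\in P\cap M$.*

*Proof.* 1) Each instance of (a)–(c) is inherited from a member of the sequence.

2) By the $\Delta$-system lemma and $\mu^{<\mu}=\mu$, among any $\mu^+$ conditions there are two with the same height and the same rows at their common vertices. Their union inherits each instance from one of them.

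3) No edge is added, and no new digit $1$ appears in a row at a member of $W$.

4) By the closure of $M$ we have $p\restriction M\in M$. For $\alpha,\delta\in M$, the patterns $s^\delta_j$ and $r^\delta_{\alpha,j}$ belong to $M$, and hence so do their vertices. If such a pattern is $\le p$, it is therefore $\le p\restriction M$. This gives (a) and (c), and (b) is unaffected. $\square_{1.3}$

By 1.3(3), for every $\alpha<\lambda$ the rows at $\alpha$ of the conditions in a generic filter $G$ have as their union some $\eta_\alpha\in{}^\mu2$. Let $\dot\eta_\alpha$ be its name.

**1.4 Main Lemma.** *Let $\dot f$ be a $P$-name for a function from ${}^\mu2$ to ${}^\mu2$. Let $\delta\in W$, and write $r_{\alpha,j},\nu_j,s_j$ without the superscript $\delta$. Suppose that there are a set $R$ and good models $M_\alpha$ such that, for every $\alpha\in C_\delta$:*

(i) *$\alpha\notin W$, $\ \alpha,\dot f\in M_\alpha$, and $M_\alpha\cap\alpha=R$;*

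(ii) *$M_\alpha\cap\lambda\subseteq\beta$ whenever $\alpha<\beta\in C_\delta$;*

(iii) *every $r_{\alpha,j}$ belongs to $P\cap M_\alpha$, and for every $p\in P\cap M_\alpha$ with $\alpha\in u^p$ there is $j\ge h^p$ such that $r_{\alpha,j}=p[j,\{\alpha\}]$;*

(iv) *the set $\{(j,\rho)\in\mu\times{}^{\mu>}2:\ r_{\alpha,j}\Vdash\rho\triangleleft\dot f(\dot\eta_\alpha)\}$ does not depend on $\alpha$.*

*Then, in every $P$-generic extension $V[G]$, the function $f=\dot f[G]$ has a continuous restriction to*
$$A=\{\eta_\alpha:(\alpha,\delta)\in E^p\text{ for some }p\in G\},$$
*and $A$ is not $\mu$-meagre.*

*Proof.* By (ii) we have $M_\alpha\cap\lambda\subseteq\delta$ for all $\alpha\in C_\delta$. We first show that the part of a condition lying in $M_\alpha$ can be recorded as a promise.

**(A)** If $p\in P$ and $(\alpha,\delta)\in E^p$, then there are a condition $p'\ge p$ and $j<\mu$ such that $p'\restriction M_\alpha=r_{\alpha,j}$ and $\eta^{p'}_\delta(j)=1$.

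[Why? By 1.3(4) and (iii), there is $j\ge h^p$ with $r_{\alpha,j}=(p\restriction M_\alpha)[j,\{\alpha\}]$. Let $p'=p[j,\{\alpha,\delta\}]$. Since $\delta\notin M_\alpha$, we have $p'\restriction M_\alpha=r_{\alpha,j}$. Since $\alpha\notin W$, only the instances of (a)–(c) for this $\delta$ and this $j$ need checking.

Clause (a) holds because $s_j\le r_{\alpha,j}\le p'$. For $i$ as in (b), we have $i<h^p$ and $\nu_i\triangleleft\nu_j=\eta^{p'}_\alpha$, so $\nu_i\trianglelefteq\eta^p_\alpha$. Clause (c) for $p$ gives $r_{\alpha,i}\le p$, whence $r_{\alpha,i}\le p\restriction M_\alpha\le r_{\alpha,j}$. Finally, $\alpha$ is the only vertex in $C_\delta$ whose row has a $1$ in place $j$. So (c) asks only for $r_{\alpha,j}\le p'$, which holds.]

**(B)** In $V[G]$, the function $f\restriction A$ is continuous.

[Why? Suppose that $(\alpha,\delta)$ is an edge of a member of $G$, and let $\rho\triangleleft f(\eta_\alpha)$. By $\mu$-closure, $\rho\in V$, so $\rho\in M_\alpha$. In $M_\alpha$ there is a maximal antichain deciding "$\rho\triangleleft\dot f(\dot\eta_\alpha)$", and by 1.3(2) it is a subset of $M_\alpha$. Hence some $q\in G\cap M_\alpha$ forces this statement.

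By (A) and genericity, there are $p\in G$ above $q$ and $j<\mu$ with $p\restriction M_\alpha=r_{\alpha,j}$ and $\eta^p_\delta(j)=1$. Then $\eta_\alpha\in[\nu_j]$ and $q\le r_{\alpha,j}$. By (iv),
$$r_{\beta,j}\Vdash\rho\triangleleft\dot f(\dot\eta_\beta)\qquad\text{for every }\beta\in C_\delta.$$
If $(\beta,\delta)$ is an edge of a member of $G$ and $\eta_\beta\in[\nu_j]$, apply (c) to a condition in $G$ which extends $p$ and has this edge. We get $r_{\beta,j}\in G$. So $f$ maps $A\cap[\nu_j]$ into $[\rho]$.]

It remains to prove non-meagreness. Let $\dot A$ name $A$. Toward a contradiction, let $\langle\dot B_\xi:\xi<\mu\rangle$ be names for nowhere dense sets, and suppose that
$$p_0\Vdash\dot A\subseteq\bigcup_{\xi<\mu}\dot B_\xi .$$
Take a good $N$ having $p_0$, $\delta$, $R$ and this sequence of names as elements. Choose $\alpha\in C_\delta$ with $N\cap\delta\subseteq\alpha$, and put $M=M_\alpha$. Thus
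$$M\cap\alpha\subseteq N,\qquad M\cap\lambda\subseteq\delta,\qquad N\cap[\alpha,\delta)=\emptyset. \tag{$*$}$$

**(C)** If $\varepsilon\in W$, $\beta\in C_\varepsilon$ and $\beta,\varepsilon\in M\cup N$, then both ordinals lie in $M$, or both lie in $N$, or $(\beta,\varepsilon)=(\alpha,\delta)$.

[Why? We use $(*)$ and the fact that proper initial segments of $C_\varepsilon$ have cardinality $\le\mu$. If the first two alternatives fail, there are two cases.

Suppose that $\varepsilon\in M\setminus N$ and $\beta\in N\setminus M$. As $\alpha\notin W$, we have $\alpha<\varepsilon<\delta$. Hence $\beta\in N\cap\delta\subseteq\alpha$. But $C_\varepsilon\cap\alpha$ belongs to $M$ and so is a subset of $M$, a contradiction.

Suppose that $\varepsilon\in N\setminus M$ and $\beta\in M\setminus N$. Then $\alpha\le\beta<\delta$, so $\varepsilon\ge\delta$. If $\varepsilon>\delta$, then $\beta\in C_\varepsilon\cap\delta\subseteq N$, which is false. So $\varepsilon=\delta$, and (ii) gives $\beta=\alpha$.]

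Since $\alpha\notin N$, it is not a vertex of $p_0$. Add it with a row of zeros, do the same for $\delta$ if necessary, and add the edge $(\alpha,\delta)$. The result is a condition, because every $\nu_j$ ends in $1$, and it forces $\dot\eta_\alpha\in\dot A$. Extending it and then using (A), we obtain $p\in P$ with this edge, and $\xi,j<\mu$, such that
$$p\Vdash\dot\eta_\alpha\in\dot B_\xi,\qquad p\restriction M=r_{\alpha,j},\qquad\eta^p_\delta(j)=1 .$$

Now $p\restriction N\in P\cap N$, and $\dot B_\xi$ is forced to be nowhere dense. By $\mu$-closure and elementarity, there are $q\in P\cap N$ and $\rho\in{}^{\mu>}2$ with
$$p\restriction N\le q,\qquad\nu_j\trianglelefteq\rho,\qquad q\Vdash[\rho]\cap\dot B_\xi=\emptyset .$$
Padding $q$ or $\rho$, we may assume that $\rho$ has length $h^q$.

Collect the promises which $q$ makes along $\rho$:
$$J=\{i<h^q:\eta^q_\delta(i)=1\text{ and }\nu_i\trianglelefteq\rho\}.$$
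Note that $j\in J$. By (b) for $q$, the sequence $\langle r_{\alpha,i}:i\in J\rangle$ is increasing, so its union $r$ is a condition with vertices in $M$. By $(*)$, the pattern $r\restriction N=r\restriction\alpha$ is the union of the $s_i$ for $i\in J$, and these are $\le q$ by (a). We therefore have
$$p\restriction N\le q,\qquad p\restriction M\le r,\qquad r\restriction N\le q,\qquad\eta^r_\alpha\trianglelefteq\rho . \tag{$**$}$$

Let $p^*$ be the pattern of height $h^q$ with vertices $u^p\cup u^q\cup u^r$, edges $E^p\cup E^q\cup E^r$, and rows
$$
\eta^{p^*}_\gamma=
\begin{cases}
\rho&\text{if }\gamma=\alpha,\\
\eta^q_\gamma&\text{if }\gamma\in N,\\
\eta^r_\gamma\text{, padded}&\text{if }\gamma\in M\setminus(N\cup\{\alpha\}),\\
\eta^p_\gamma\text{, padded}&\text{if }\gamma\notin M\cup N.
\end{cases}
$$
By $(**)$, this is well defined and $p,q,r\le p^*$.

**(D)** $p^*\in P$.

[Why? Suppose that $\varepsilon\in W$ and $\eta^{p^*}_\varepsilon(i)=1$. Since $\varepsilon\ne\alpha$, this digit already occurs in one of $p,q,r$, so (a) and (b) are inherited.

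For (c), let $(\beta,\varepsilon)$ be an edge of $p^*$ with $\nu^\varepsilon_i\trianglelefteq\eta^{p^*}_\beta$. Then the rows at both ends have a $1$ in place $i$. By (C), the following cases are exhaustive.

1. *The edge is $(\alpha,\delta)$.* Then $i\in J$, so $r_{\alpha,i}\le r\le p^*$.

2. *Both ends lie in $N$.* By $(**)$ the edge belongs to $q$, and the instance is inherited from $q$.

3. *Both ends lie in $M$, but not both in $N$.* By $(**)$ the edge belongs to $r$. By $(*)$ its larger end $\varepsilon$ is outside $N$, so the row at $\varepsilon$ was padded from $r$. Hence $i<h^r$, and the instance is inherited from $r$.

4. *Some end lies outside $M\cup N$.* Then the edge belongs to $p$, and the row at that end was padded from $p$. Hence $i<h^p$, and the instance is inherited from $p$.]

The condition $p^*$ forces $\dot\eta_\alpha\in[\rho]\cap\dot B_\xi$, although it extends $q$. This contradiction proves the lemma. $\square_{1.4}$

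**1.5 Theorem** (Shelah). *Let $\mu=\mu^{<\mu}$, $2^\mu=\mu^+$ and $2^{\mu^+}=\mu^{+2}$, and let $\diamondsuit_S$ hold for a stationary set $S\subseteq\{\delta<\mu^{+2}:\operatorname{cf}(\delta)=\mu^+\}$. Then some $\mu$-closed, $\mu^+$-c.c. forcing of cardinality $\mu^{+2}$ forces that every $f:{}^\mu2\to{}^\mu2$ has a continuous restriction to a set which is not $\mu$-meagre.*

*Proof.* **Choosing the ladder system.** Let $K$ be the set of $\mu$-sequences of patterns, so that arrays are partial functions from $\lambda$ to $K$. Since $|K|=\lambda^\mu=\lambda$, the usual coding turns $\diamondsuit_S$ into a sequence $\langle\bar r^\delta:\delta\in S\rangle$ such that, for every partial function $\bar r$ from $\lambda$ to $K$,
$$\{\delta\in S:\bar r^\delta=\bar r\restriction\delta\}\text{ is stationary}.$$
Here $\bar r\restriction\delta$ is the ordinary restriction of a function.

Let $W$ be the set of $\delta\in S$ for which $\bar r^\delta$ is an array on an unbounded subset of $\delta$. Guessing the empty function shows that $S\setminus W$ is stationary. For $\delta\in W$, choose $C_\delta\subseteq\operatorname{dom}(\bar r^\delta)$ unbounded in $\delta$ and of order type $\mu^+$, and give it the array $\bar r^\delta\restriction C_\delta$.

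Let $P$ be the forcing of this ladder system. There are $\lambda$ patterns, so by 1.3 the forcing $P$ has cardinality $\lambda$, is $\mu$-closed and satisfies the $\mu^+$-c.c. Given a $P$-name $\dot f$ for a function from ${}^\mu2$ to ${}^\mu2$, it suffices to find $\delta$ as in 1.4.

**Finding $\delta$.** For each $\alpha\in S\setminus W$, choose a good $M_\alpha$ with $\alpha,\dot f\in M_\alpha$. List $\{p\in P\cap M_\alpha:\alpha\in u^p\}$ as $\langle p_{\alpha,j}:j<\mu\rangle$, so that $p_{\alpha,j}$ has height $\le j$. (List each member $\mu$ times, and replace entries which are too high by the condition of height $0$ whose only vertex is $\alpha$.) Put
$$r_{\alpha,j}=p_{\alpha,j}[j,\{\alpha\}].$$
By 1.3(3), these patterns satisfy 1.4(iii).

The set $M_\alpha\cap\alpha$ is bounded in $\alpha$, since $\operatorname{cf}(\alpha)=\mu^+$. By Fodor's lemma and $(\mu^+)^\mu=\mu^+$, it has a constant value $R$ on a stationary subset of $S\setminus W$. For $\alpha$ in this subset there are at most $2^\mu=\mu^+$ possibilities for the following data:
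$$\big\langle(\eta^{r_{\alpha,j}}_\alpha,\ r_{\alpha,j}\restriction\alpha):j<\mu\big\rangle,\qquad
\{(i,j):r_{\alpha,i}\le r_{\alpha,j}\},\qquad
\{(j,\rho):r_{\alpha,j}\Vdash\rho\triangleleft\dot f(\dot\eta_\alpha)\}.$$
So the data are constant on a further subset $X$ which is unbounded in $\lambda$. Thin $X$ out, keeping it unbounded, so that $M_\alpha\cap\lambda\subseteq\beta$ whenever $\alpha<\beta$ are in $X$.

Now $\bar r=\langle r_{\alpha,j}:\alpha\in X,\ j<\mu\rangle$ is an array. Pick $\delta\in S$ with $\delta=\sup(X\cap\delta)$ and $\bar r^\delta=\bar r\restriction\delta$. Then $\delta\in W$, $C_\delta\subseteq X$, and $r^\delta_{\alpha,j}=r_{\alpha,j}$ for $\alpha\in C_\delta$. Hence (i)–(iv) of 1.4 hold. $\square_{1.5}$

## §2 Final remarks

**2.1 Remark.** For $\mu=\aleph_0$ the hypotheses of 1.5 hold in $L$, and the conclusion passes to the real line in the usual way. Given $f:\mathbb R\to\mathbb R$, compose it with a homeomorphism so that its values lie in $(0,1)$. Let $\pi:{}^\omega2\to[0,1]$ evaluate binary expansions, and choose $F:{}^\omega2\to{}^\omega2$ with $\pi\circ F=f\circ\pi$. Take a non-meagre $A$ such that $F\restriction A$ is continuous, and discard its eventually constant members. Away from the eventually constant sequences, $\pi$ is a homeomorphism onto a co-countable subset of $[0,1]$. So $\pi[A]$ is non-meagre and $f\restriction\pi[A]$ is continuous.

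**2.2 Remark.** Like the set obtained in [Sh95, 1.3], the set $A$ of 1.4 is non-$\mu$-meagre in every basic open set $[\rho_0]$. Suppose that $p_0$ forces only that the sets $\dot B_\xi$ cover $\dot A\cap[\rho_0]$. The argument above applies once we have an extension of $p_0$ which has the edge $(\alpha,\delta)$ and whose row at $\alpha$ extends $\rho_0$.

The construction of $p^*$ provides one. Let $p$ have height $0$, vertices $\alpha,\delta$, and the edge $(\alpha,\delta)$. Take $q\in P\cap N$ above $p_0$ with $\delta\in u^q$, high enough that some $\rho\trianglerighteq\rho_0$ has length $h^q$. Define $J$ and $r$ as before, with $r=p\restriction M$ if $J=\emptyset$. Then $(**)$ holds, and the proof of (D) is unchanged.
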